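\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\stm}[1]{\par\medskip\noindent #1}

\title{On the fourth moment of the error term in the divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirichlet divisor problem, fourth moment, sums of square roots, omega result}
\subjclass[2020]{11N37, 11D75}

\begin{document}

\begin{abstract}
For the error term $\D(x)$ in Dirichlet's divisor problem we prove that
\[
\int_1^X\D^4(x)\dd x=CX^2+O_\e(X^{\gamma+\e})\qquad(C>0)
\]
with $\gamma=\frac95$. The best earlier value was $\gamma=\frac{15}8$, due to
K.-L.~Kong. We also show that the remainder is $\Omega(X^{3/2+1/1000})$, so that
the value $\gamma=\frac32$ suggested by the first two moments is not admissible.
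\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write $d(n)$ for the number of divisors of $n$, $\gamma_0$ for Euler's constant, and
\[
\D(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma_0-1).\tag{1.1}
\]
The subject of this paper is the function $R(X)$ defined by
\[
\int_1^X\D^4(x)\dd x=CX^2+R(X),\tag{1.2}
\]
where
\[
C=\frac{3}{64\pi^4}\sum_{\sqrt m+\sqrt n=\sqrt k+\sqrt l}
\frac{d(m)d(n)d(k)d(l)}{(mnkl)^{3/4}}.
\]
Throughout, $\e$ is a positive number which can be taken as small as we wish and
may change from line to line. Implied constants may depend on it.

K.-M.~Tsang [9] was the first to prove an estimate
\[
R(X)\ll_\e X^{\gamma+\e}\tag{1.3}
\]
with $\gamma<2$. His value $\gamma=45/23=1.956\ldots$ was reduced to
$80/41=1.951\ldots$ by W.~Zhai [10], to $23/12=1.916\ldots$ by A.~Ivi\'c and
P.~Sargos [4], to $53/28=1.892\ldots$ by Zhai [11], and to $15/8=1.875$ by
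K.-L.~Kong [6] (see also J.~Li and M.~Zhang [7]). Kong's exponent is the best one
recorded in Zhai's recent survey [12]. In the other direction, Ivi\'c and Zhai [5]
proved that $R(X)=\Omega(X^{5/4})$, with additional logarithmic factors.
We improve both exponents.

\stm{THEOREM 1.} \emph{We have}
\[
\int_1^X\D^4(x)\dd x=CX^2+O_\e(X^{\gamma+\e})
\qquad\Bigl(\gamma=\frac95=1.8\Bigr).\tag{1.4}
\]

\stm{THEOREM 2.} \emph{We have}
\[
\int_1^X\D^4(x)\dd x=CX^2+\Omega(X^{3/2+\kappa})
\qquad\Bigl(\kappa=\frac1{1000}\Bigr).\tag{1.5}
\]

\medskip
The point of Theorem 2 is that $\kappa$ is positive; its value has not been
optimized. For $k=1,2$ the remainder in the asymptotic formula for
$\int_1^X\D^k(x)\dd x$ is $O_\e(X^{(k+2)/4+\e})$, and the exponent is sharp
(see [12, Section 2]). The natural guess for the fourth moment is therefore
$\gamma=3/2$, and (1.5) shows that it is false. We have not been able to determine
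the least admissible $\gamma$, which now lies between $1.501$ and $1.8$. Nor do we
improve the exponent $7/5$ obtained in [4] for the third moment.

The proofs start from the truncated Vorono\"\i\ formula (see [3, Chapter 3]):
for $2\le N\ll x$,
\[
\D(x)=\frac{x^{1/4}}{\pi\sqrt2}\sum_{n\le N}\frac{d(n)}{n^{3/4}}
\cos\bigl(4\pi\sqrt{nx}-\tfrac14\pi\bigr)+O_\e(x^{1/2+\e}N^{-1/2}).\tag{1.6}
\]
Let $r(n)$ be the number of representations of $n$ as a sum of two squares, and let
$P(x)=\sum_{n\le x}r(n)-\pi x$. In the same range one has (see [4, (1.15)])
\[
P(x)=-\frac{x^{1/4}}{\pi}\sum_{n\le N}\frac{r(n)}{n^{3/4}}
\cos\bigl(2\pi\sqrt{nx}+\tfrac14\pi\bigr)+O_\e(x^{1/2+\e}N^{-1/2}).\tag{1.7}
\]
Apart from (1.6), the only property of $d(n)$ needed for Theorem 1 is
$d(n)\ll n^\e$. The same proof, with (1.7) in place of (1.6), therefore gives

\stm{\textbf{Corollary}.} \emph{With a constant $C'>0$ we have}
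\[
\int_1^XP^4(x)\dd x=C'X^2+O_\e(X^{9/5+\e}).\tag{1.8}
\]

\medskip
When the fourth power of (1.6) is integrated, one has to count the solutions of
\[
0<|\sqrt{n_1}\pm\sqrt{n_2}\pm\sqrt{n_3}\pm\sqrt{n_4}\,|\le\delta.\tag{1.9}
\]
For $n_j\asymp N$ the theorem of O.~Robert and P.~Sargos [8] cannot give less than
$N^2$, however small $\delta$ may be, because it also counts the vanishing sums.
We sort the solutions according to the product of the eight sums in (1.9). This
product is an integer of size $O(\delta N^{7/2})$, and we show that it takes each
non-zero value only $O(N^{1+\e})$ times. The resulting bound $\delta N^{9/2+\e}$
is the better one for $\delta<N^{-5/2}$. For $\delta=X^{-1/2}$ the two bounds meet at
$N=X^{1/5}$, which is the source of the exponent $9/5$. A differencing argument
prevents any loss when the $n_j$ have different sizes. Theorem 2 comes from
individual solutions of (1.9) with $\delta\asymp N^{-7/2}$, each of which produces a
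slow oscillation of $R(X)X^{-3/2}$ with amplitude $\gg N^{1/2}$.

Section 2 contains the arithmetic lemmas. Theorems 1 and 2 are deduced from them in
Sections 3 and 4, respectively.

\stm{\textbf{Remarks on earlier work}.} The reduction to (1.9) is Tsang's [9]. The
Robert--Sargos theorem was applied to the fourth moment in [4], and was combined
with H\"older's inequality for variables of unequal size in [11]. Lower bounds for
the non-zero sums in (1.9) are used in [9], [4] and [6]. The device in Lemma 2 of
counting solutions of a Pell equation through a congruence to a square modulus goes
back to C.~Hooley [2].

\section{Lemmas on sums of four square roots}

Let $\RR=\{\pm\sqrt n:n\in\mathbb N\}$. For $\xi=(\xi_1,\xi_2,\xi_3,\xi_4)\in\RR^4$ we
always put
\[
n_j=\xi_j^2,\qquad \lambda=\lambda(\xi)=\xi_1+\xi_2+\xi_3+\xi_4 .
\]
We write $n\sim N$ for $N/2<n\le N$. A \emph{block} is a set
$\{\xi\in\RR^4:n_j\sim N_j\ (1\le j\le4)\}$ with $N_j\in\{1,2,4,8,\dots\}$, and for
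such a block we set
\[
\Pi=N_1N_2N_3N_4.
\]
Note that
\[
|\xi_i+\xi_j|\ge\tfrac12N^{-1/2}\qquad(\xi_i+\xi_j\ne0,\ \ n_i,n_j\le N).\tag{2.1}
\]
If $n=m^2q$ with $q$ squarefree, we call $q$ the squarefree part of $n$. The square
roots of distinct squarefree numbers are linearly independent over $\mathbb Q$
(A.\,S.~Besicovitch [1]).

\stm{LEMMA 1} (O.~Robert--P.~Sargos [8]). \emph{For $N\ge1$ and $\delta>0$, the number
of integers $n_1,n_2,n_3,n_4\sim N$ with
$|\sqrt{n_1}+\sqrt{n_2}-\sqrt{n_3}-\sqrt{n_4}\,|\le\delta$ is}
\[
\ll_\e N^\e(\delta N^{7/2}+N^2).
\]

\medskip
We next introduce the product
\[
\Phi=\prod(\xi_1\pm\xi_2\pm\xi_3\pm\xi_4),
\]
taken over the eight choices of signs. Up to sign, its factors are
\[
\lambda,\qquad \lambda-2\xi_i\quad(1\le i\le4),\qquad
\lambda-2(\xi_1+\xi_j)\quad(2\le j\le4).\tag{2.2}
\]
Suppose that $\xi$ lies in a block with $N_1\le N_2\le N_3\le N_4$ and that
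$|\lambda|\le2$. Then $|\xi_4|\le3N_3^{1/2}+2$, and we have
\[
N_3\asymp N_4,\qquad \lambda-2\xi_1\ll N_1^{1/2},\qquad
|\lambda-2\xi_2|+|\lambda-2(\xi_1+\xi_2)|\ll N_2^{1/2}.\tag{2.3}
\]
The four numbers in (2.2) that involve $2\xi_3$ or $2\xi_4$ are $O(N_4^{1/2})$.

To compute $\Phi$, put
\[
\alpha=\xi_1+\xi_2,\quad h=n_3-n_4,\quad u=n_3+n_4-n_1-n_2,\quad
v=h^2-(n_1-n_2)^2 .
\]
Since $\alpha^4-2(n_1+n_2)\alpha^2+(n_1-n_2)^2=0$, we have
\[
\begin{aligned}
\bigl(\alpha^2-(\xi_3+\xi_4)^2\bigr)\bigl(\alpha^2-(\xi_3-\xi_4)^2\bigr)
&=\alpha^4-2(n_3+n_4)\alpha^2+h^2\\
&=v-2u\alpha^2 .
\end{aligned}\tag{2.4}
\]
Multiplying this by the same identity with $-\xi_2$ in place of $\xi_2$, we obtain
\[
\Phi=z^2-16u^2n_1n_2,\qquad z=v-2u(n_1+n_2).\tag{2.5}
\]
In particular $\Phi$ is an integer which depends only on $n_1,\dots,n_4$.

\stm{LEMMA 2.} \emph{Uniformly in the integer $D\ne0$, the equation $\Phi=D$ has
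$O_\e(N^{1+\e})$ solutions in natural numbers $n_1,n_2,n_3,n_4\le N$.}

\stm{\textbf{Proof of Lemma 2.}} We may suppose that $D\ll N^4$. If $u=0$, then
$D=v^2$ and $v=(h-n_1+n_2)(h+n_1-n_2)\neq0$. This leaves $O(N^\e)$ choices for $h$ and
$n_1-n_2$, after which the solution is determined by $n_1$. Thus there are
$O(N^{1+\e})$ solutions with $u=0$.

Now fix $u$ with $1\le|u|\le2N$. By (2.5),
\[
z^2\equiv D\pmod{u^2},\qquad D<z^2\le D+16u^2N^2.\tag{2.6}
\]
Let $g=g(u)$ be the largest integer such that $g\mid u$ and $g^2\mid D$. Consider a
prime $p$ with $p^a\,\|\,u$, $a\ge1$, and $p^b\,\|\,D$. If $b\ge2a$, the congruence
$z^2\equiv D\pmod{p^{2a}}$ has $p^a$ roots. If $b<2a$, it has no roots for odd $b$,
and at most $4p^{b/2}$ roots for even $b$. Hence the congruence in (2.6) has
$O(N^\e g)$ roots. The inequalities in (2.6) confine $|z|$ to an interval of length at
most $4|u|N$, so the number of possible $z$ is
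\[
\ll N^\e g\,(1+N/|u|)\ll N^{1+\e}g/|u| .
\]
On writing $|u|=gu'$ we see that the number of pairs $(u,z)$ is
\[
\ll N^{1+\e}\sum_{g^2\mid D}\ \sum_{u'\le2N}\frac1{u'}\ll N^{1+\e}.
\]
Each pair determines $n_1n_2$ by (2.5), and so leaves $O(N^\e)$ choices for $n_1,n_2$.
Then $n_3+n_4$ is determined by $u$, and $(n_3-n_4)^2$ by $z$. This proves the lemma.

\medskip
The next lemma is the main step towards Theorem 1.

\stm{LEMMA 3.} \emph{Let $\delta>0$, and let $\NN$ be the number of solutions of
$0<|\lambda(\xi)|\le\delta$ in a block with $N_1\le N_2\le N_3\le N_4$. Then}
\[
\NN\ll_\e\Pi^{3/4+\e}
\bigl(\delta(N_1N_2)^{1/4}+\delta^{1/2}N_1^{1/4}+\delta^{2/5}\bigr).\tag{2.7}
\]

\stm{\textbf{Proof of Lemma 3.}} Put $N=N_4$. If $\delta>\frac1{10}N^{-1/2}$, then by
(2.1) there are $O(\delta N^{1/2})$ choices of $\xi_4$ for given $\xi_1,\xi_2,\xi_3$.
Hence
\[
\NN\ll\delta\,\Pi N^{-1/2}\le\Pi^{3/4}\delta(N_1N_2)^{1/4}.\tag{2.8}
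\]

From now on let $\delta\le\frac1{10}N^{-1/2}$ and $\NN>0$. By (2.3) we then have
$\Pi\asymp N_1N_2N^2$. For a solution $\xi$, (2.1) shows that $\lambda$ is not of the
form $2\xi_i$, $\xi_i+\xi_j$ or $2(\xi_i+\xi_j)$. This has two consequences. First, none
of the numbers (2.2) vanishes, so that by (2.3)
\[
0<|\Phi|\ll\delta N_1^{1/2}N_2N^2 .\tag{2.9}
\]
Secondly $\alpha\ne0$, whence $|\alpha|\ge\frac12N^{-1/2}\ge5\delta$.

Since $\xi_3+\xi_4=\lambda-\alpha$, the first factor on the left of (2.4) equals
$\lambda(2\alpha-\lambda)$. The second is at most $4N$ in absolute value. Therefore
\[
|u|\le2N,\qquad|v-2u\alpha^2|\le\eta:=12\delta|\alpha|N.\tag{2.10}
\]
For given $\xi_1,\xi_2$, the points $(u,v)$ arising from solutions lie in the
parallelogram
\[
K=\{(x,y)\in\mathbb R^2:|x|\le4N,\ |y-2x\alpha^2|\le2\eta\},
\]
and so do their differences. By (2.5) and (2.9) we have $(u,v)\neq(0,0)$. Each point
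$(u,v)$ comes from at most eight pairs $(\xi_3,\xi_4)$.

We shall use the following observation. Fix $\xi_1,\xi_2$ with $\eta<\alpha^2$, and let
$\mathcal S$ be a set of solutions with these $\xi_1,\xi_2$. If the differences $v-v'$,
formed from pairs of elements of $\mathcal S$, take at most $L$ values, then
\[
\#\mathcal S\ll N^\e L^{1/2}.\tag{2.11}
\]
Indeed, $|h|$ determines $v$, which in turn determines $u$ by (2.10). So
$\#\mathcal S\le8H$, where $H$ is the number of values taken by $|h|$. A non-zero value
of $v-v'=(h-h')(h+h')$ arises from $O(N^\e)$ pairs $(h,h')$. Thus
$H(H-1)\ll N^\e L$, and (2.11) follows.

We now divide the pairs $(\xi_1,\xi_2)$ into three classes.

\smallskip
a) \emph{The case when $\eta\ge\alpha^2$.} We have
$|h|=|\xi_3+\xi_4|\,|\xi_3-\xi_4|\le4|\alpha|N^{1/2}$. As $|\alpha|N^{1/2}\ge\frac12$,
there are $O(|\alpha|N^{1/2})$ values of $h$. For each of them $v$ is fixed, and (2.10)
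leaves $O(\eta\alpha^{-2})$ values of $u$. Hence each pair $(\xi_1,\xi_2)$ gives
$O(\delta N^{3/2})$ solutions, and the total is again bounded as in (2.8).

\smallskip
b) \emph{The case when $\eta<\alpha^2$ and $K$ contains two linearly independent
integer points.} Let $L$ be the number of integer points in $K$. They are not
collinear, so by Pick's theorem their convex hull has area at least
$(L-2)/2\ge L/6$. The area of $K$ is $32N\eta$, whence
$L\ll\delta N_2^{1/2}N^2$. By (2.11) the number of solutions in this class is
\[
\ll N_1N_2\cdot\delta^{1/2}N_2^{1/4}N^{1+\e}
\ll\Pi^{3/4+\e}\delta^{1/2}N_1^{1/4}(N_2/N)^{1/2},
\]
which is acceptable because $N_2\le N$.

\smallskip
c) \emph{The case when $\eta<\alpha^2$ and all integer points of $K$ lie on a line
through the origin.} Here $(u,v)=\pm m(u_0,v_0)$, where $(u_0,v_0)$ is a primitive
vector depending only on $\xi_1,\xi_2$, and $m=\gcd(u,v)\le2N^2$. Let $\NN(M)$ be the
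number of solutions in this class with $m\sim M$. For each pair $(\xi_1,\xi_2)$ we may
apply (2.11) with $L=4M+1$, so that
\[
\NN(M)\ll N^\e N_1N_2M^{1/2}.\tag{2.12}
\]
On the other hand, (2.5) shows that $m^2\mid\Phi$. By (2.9) the number of possible
values of $\Phi$ is therefore
\[
\ll\delta N_1^{1/2}N_2N^2\sum_{m\sim M}m^{-2}\ll\delta N_1^{1/2}N_2N^2M^{-1},
\]
and Lemma 2 gives
\[
\NN(M)\ll\delta N_1^{1/2}N_2N^{3+\e}M^{-1}.\tag{2.13}
\]
We multiply the $\frac35$-th power of (2.12) by the $\frac25$-th power of (2.13), and
obtain
\begin{align*}
\NN(M)&\ll\delta^{2/5}N_1^{4/5}N_2N^{6/5+\e}M^{-1/10}\\
&\ll\Pi^{3/4+\e}\delta^{2/5}N_1^{1/20}N_2^{1/4}N^{-3/10}M^{-1/10}
\le\Pi^{3/4+\e}\delta^{2/5}M^{-1/10}.
\end{align*}
Summation over $M=1,2,4,\dots$ completes the proof of (2.7).

\stm{LEMMA 4.} \emph{Every block contains $O(\Pi^{1/2})$ solutions of
$\lambda(\xi)=0$.}

\stm{\textbf{Proof of Lemma 4.}} By linear independence, either the $\xi_j$ cancel in
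two pairs, or all the $n_j$ have the same squarefree part $q$. If $\xi_i=-\xi_j$ and
$\xi_k=-\xi_l$, then $N_i=N_j$ and $N_k=N_l$, and there are
$O(N_iN_k)=O(\Pi^{1/2})$ solutions. In the second case $\xi_j=m_j\sqrt q$ with
$1\le|m_j|\le(N_j/q)^{1/2}$, and there are $\ll\Pi^{1/2}\sum_qq^{-2}$ solutions.

\medskip
The last two lemmas of this section are needed only for Theorem 2.

\stm{LEMMA 5.} \emph{There are arbitrarily large integers $s$ for which one can find
$\xi^*\in\RR^4$ with the following properties. All coordinates of $\xi^*$ are
$\asymp s^{1/2}$ in absolute value, the number $\lambda^*=\lambda(\xi^*)$ satisfies
\[
|\lambda^*|\asymp s^{-7/2},\tag{2.14}
\]
and the solutions $\xi\in\RR^4$ of $\lambda(\xi)=\lambda^*$ are exactly the $24$
distinct permutations of $\xi^*$.}

\stm{\textbf{Proof of Lemma 5.}} The odd powers $y+s\sqrt5$ of $2+\sqrt5$ give
infinitely many solutions of $y^2=5s^2-1$ in natural numbers. Reduction modulo $4$
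shows that $s$ is odd. For $s>1$ put
\[
n_1=\tfrac12(s-1),\qquad n_2=\tfrac12(s+1),\qquad n_3=3s-y,\qquad n_4=3s+y,
\]
and $\xi^*=(\sqrt{n_1},\sqrt{n_2},\sqrt{n_3},-\sqrt{n_4}\,)$. Then $n_j\asymp s$ and
$n_3n_4=4s^2+1$, so that
\begin{align*}
(\sqrt{n_1}+\sqrt{n_2}\,)^2&=s+\sqrt{s^2-1}
=2s-\frac1{2s}-\frac1{8s^3}+O(s^{-5}),\\
(\sqrt{n_4}-\sqrt{n_3}\,)^2&=6s-2\sqrt{4s^2+1}
=2s-\frac1{2s}+\frac1{32s^3}+O(s^{-5}).
\end{align*}
This gives (2.14). For instance, $s=17$ yields
$\sqrt8+\sqrt9+\sqrt{13}-\sqrt{89}\approx-2.7\cdot10^{-6}$.

If two of the $n_j$ had the same squarefree part, then $\lambda^*$ would be a sum of at
most three elements of $\RR$ of size $O(s^{1/2})$. Its square would be a non-zero
algebraic integer with at most four conjugates, all $O(s)$. Taking the norm we would
get $|\lambda^*|\gg s^{-3/2}$, which contradicts (2.14) for large $s$. So the four
squarefree parts are distinct. By linear independence, each of them must occur in any
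$\xi$ with $\lambda(\xi)=\lambda^*$. Each then occurs exactly once, and with the same
coefficient as in $\xi^*$.

\stm{LEMMA 6.} \emph{Let $s$ and $\lambda^*$ be as in Lemma} 5. \emph{If $\xi$ lies in a
block with $\Pi\le s^{13}$ and $\lambda(\xi)\ne\lambda^*$, then}
\[
|\lambda(\xi)-\lambda^*|\gg s^{-240}.\tag{2.15}
\]

\stm{\textbf{Proof of Lemma 6.}} We may suppose that $|\lambda|\le2$ and
$N_1\le N_2\le N_3\le N_4$. Denote the numbers (2.2) by $\lambda_1,\dots,\lambda_8$. We
claim that
\[
\prod_{j=1}^8\bigl(s^{1/2}+|\lambda_j|\bigr)\ll s^{15}.
\]
If $N_4\le s$, the product is $O(s^4)$. If $N_4>s$, then by (2.3) it is
\[
\ll s^{1/2}\cdot(sN_1)^{1/2}\cdot sN_2\cdot N_4^2\ll s^2\Pi\le s^{15}.
\]
Now let $\mu$ run over the sixteen sums $\pm\xi_1^*\pm\xi_2^*\pm\xi_3^*\pm\xi_4^*$,
which are $O(s^{1/2})$. The number $(\lambda-\lambda^*)^2$ is a non-zero algebraic
integer, and each of its conjugates has the form $(\lambda_j-\mu)^2$. Its norm is at
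least $1$, so that
\[
1\le|\lambda-\lambda^*|\prod_{\mu}\prod_{j=1}^8\max(1,|\lambda_j-\mu|)
\ll|\lambda-\lambda^*|\,(s^{15})^{16}.
\]

\section{Proof of Theorem 1}

Let $T\ge4$ and $T\le t\le2T$, and write $\ee(w)=\ee^{2\pi iw}$. We set
\[
F(t)=\sum_{n\le T^2}d(n)n^{-3/4}\cos\bigl(4\pi t\sqrt n-\tfrac14\pi\bigr),
\]
and denote by $F_N(t)$ the part of this sum with $n\sim N$. Here $N$ runs over the
powers of two with $1\le N<2T^2$. By (1.6),
\[
\D(t^2)=\frac{t^{1/2}}{\pi\sqrt2}\bigl(F(t)+O(T^{-1/2+\e})\bigr).\tag{3.1}
\]
We need the following bound, which is of the same kind as [4, Lemma 7].

\stm{LEMMA 7.} \emph{We have}
\[
\int_T^{2T}F_N^4(t)\dd t\ll_\e\frac{T^{1+\e}}{\min(N,T^{1/2})}.\tag{3.2}
\]

\stm{\textbf{Proof of Lemma 7.}} For any finite sum with real frequencies $\mu_j$,
\[
\int_T^{2T}\Bigl|\sum_jb_j\ee(\mu_jt)\Bigr|^2\dd t
\ll T\sum_{|\mu_j-\mu_k|\le1/T}|b_jb_k|.\tag{3.3}
\]
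This follows on inserting the weight $(\sin w/w)^2$, $w=\pi t/(4T)$, and integrating
over the real line. Let $S(t)=\sum d(n)n^{-3/4}\ee(2t\sqrt n)$, summed over the same $n$
as in $F_N(t)$, so that $|F_N(t)|\le|S(t)|$. By (3.3), applied to $S^2(t)$, and Lemma 1,
\[
\int_T^{2T}F_N^4(t)\dd t\ll T^{1+\e}N^{-3}(N^{7/2}T^{-1}+N^2)
=T^\e(N^{1/2}+TN^{-1}).
\]
This proves (3.2) for $N\le T$.

If $N>T$, we subtract the formulas (1.6) of lengths $N/2$ and $\min(N,T^2)$, and find
that $F_N(t)\ll T^{1/2+\e}N^{-1/2}\le T^\e$. Since $N<2T^2$, each $n\sim N$ has $O(1)$
neighbours $m\sim N$ with $|\sqrt m-\sqrt n|\le1/T$. Thus (3.3) gives
\[
\int_T^{2T}F_N^4(t)\dd t\ll T^\e\int_T^{2T}|S(t)|^2\dd t
\ll T^{1+\e}N^{-1/2}\le T^{1/2+\e},
\]
and the lemma is proved.

\medskip
We have $F^4(t)=\sum_\BB G_\BB(t)$, where $\BB$ runs over the $O(\log^4T)$ blocks with
all $N_j<2T^2$, and
\[
G_\BB(t)=\prod_{j=1}^4F_{N_j}(t)
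=\sum_{\substack{\xi\in\BB\\ \max|\xi_j|\le T}}a(\xi)\,\ee(2\lambda(\xi)t),\tag{3.4}
\]
\[
a(\xi)=\frac1{16}\prod_{j=1}^4d(n_j)n_j^{-3/4}\,
\ee\bigl(-\tfrac18\operatorname{sgn}\xi_j\bigr)\ll\Pi^{-3/4+\e}.\tag{3.5}
\]
Lemma 7 and H\"older's inequality yield
\[
\int_T^{2T}|G_\BB(t)|\dd t\ll T^{1+\e}\prod_{j=1}^4\min(N_j,T^{1/2})^{-1/4}.\tag{3.6}
\]
In particular $\int_T^{2T}F^4(t)\dd t\ll T^{1+\e}$. On raising (3.1) to the fourth
power we therefore obtain
\[
2t\D^4(t^2)=\frac{t^3}{2\pi^4}\bigl(F^4(t)+\rho(t)\bigr),\qquad
\int_T^{2T}|\rho(t)|\dd t\ll T^{1/2+\e},\tag{3.7}
\]
because $\rho(t)\ll T^{-1/2+\e}(1+|F(t)|^3)$. Hence
\[
\int_{T^2}^{4T^2}\D^4(x)\dd x
=\frac1{2\pi^4}\sum_\BB\int_T^{2T}t^3G_\BB(t)\dd t+O(T^{7/2+\e}).\tag{3.8}
\]
We distinguish two kinds of blocks.

\smallskip
a) \emph{The case when $\min_jN_j>T^{2/5}$.} By (3.6) these blocks contribute
\[
\ll T^{4+\e}T^{-2/5}=T^{18/5+\e}.\tag{3.9}
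\]

\smallskip
b) \emph{The case when $\min_jN_j\le T^{2/5}$.} Here we integrate (3.4) term by term.

Consider first the terms with $\lambda=0$. By Lemma 4 and (3.5), the sum of $|a(\xi)|$
over the solutions of $\lambda(\xi)=0$ in any block is $O(\Pi^{-1/4+\e})$. Thus the
series $\sum_{\lambda(\xi)=0}a(\xi)$, taken over all of $\RR^4$, converges absolutely.
In this series the terms with one or three positive coordinates are purely imaginary,
and they cancel under $\xi\mapsto-\xi$. The six sign patterns with two positive
coordinates give
\[
\sum_{\lambda(\xi)=0}a(\xi)=\frac6{16}\cdot\frac{64\pi^4}3\,C=8\pi^4C.
\]
A term of this series is absent from case b) only if $\min_jN_j>T^{2/5}$ or
$\max_j|\xi_j|>T$. In both events $\Pi>T^{8/5}$, so the absent terms add up to
$O(T^{-2/5+\e})$. Consequently the terms with $\lambda=0$ contribute to (3.8) the amount
\[
\bigl(4C+O(T^{-2/5+\e})\bigr)\int_T^{2T}t^3\dd t
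=C\bigl((4T^2)^2-(T^2)^2\bigr)+O(T^{18/5+\e}).\tag{3.10}
\]

For $\lambda\ne0$ we use
\[
\int_T^{2T}t^3\ee(2\lambda t)\dd t\ll T^3\min(T,|\lambda|^{-1}).
\]
By symmetry we may suppose that $N_1\le N_2\le N_3\le N_4$, so that $N_1\le T^{2/5}$
and $N_2<2T^2$. We split the terms into the range $0<|\lambda|\le1/T$ and $O(\log T)$
ranges $\delta/2<|\lambda|\le\delta$ with $\delta\ge1/T$. By (3.5) and Lemma 3, the
contribution of the block is
\[
\begin{aligned}
&\ll T^{3+\e}\max_{\delta\ge1/T}\delta^{-1}
\bigl(\delta(N_1N_2)^{1/4}+\delta^{1/2}N_1^{1/4}+\delta^{2/5}\bigr)\\
&\ll T^{3+\e}\bigl(T^{1/2}N_1^{1/4}+T^{3/5}\bigr)\ll T^{18/5+\e}.
\end{aligned}\tag{3.11}
\]

\smallskip
From (3.8)--(3.11) we conclude that
\[
R(4T^2)-R(T^2)\ll T^{18/5+\e}.
\]
Adding these estimates for $T=2^{-j}X^{1/2}$ ($j=1,2,\dots$), as long as $T\ge4$, we
obtain $R(X)\ll X^{9/5+\e}$. This is Theorem 1.

\section{Proof of Theorem 2}

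Let $s$, $\xi^*$ and $\lambda^*$ be given by Lemma 5, with $s$ large. We keep the
notation of Section 3 and take
\[
T=s^{250}.
\]
We shall estimate in two ways the mean value
\[
I=\frac1T\int_T^{2T}F^4(t)\,\ee(-2\lambda^*t)\dd t
=\sum_\BB\frac1T\int_T^{2T}G_\BB(t)\,\ee(-2\lambda^*t)\dd t.\tag{4.1}
\]
For the lower bound we again distinguish two kinds of blocks.

\smallskip
a) \emph{The case when $\Pi>s^{13}$.} Then
\[
\prod_{j=1}^4\min(N_j,T^{1/2})\ge\min(\Pi,T^{1/2})\ge s^{13}.
\]
By (3.6) these blocks contribute $O(s^{-13/4+\e})$ to $I$.

\smallskip
b) \emph{The case when $\Pi\le s^{13}$.} We insert (3.4). The permutations of $\xi^*$
lie in blocks with $\Pi\ll s^4$, so they all occur here. By Lemma 5 the terms with
$\lambda(\xi)=\lambda^*$ therefore contribute exactly $24a(\xi^*)$. By Lemma 6, any other
term contributes
\[
\ll\frac{|a(\xi)|}{T|\lambda(\xi)-\lambda^*|}\ll|a(\xi)|\,s^{-10}.
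\]
The sum of $|a(\xi)|$ over a block is $O(\Pi^{1/4+\e})$, so these terms give
$O(s^{13/4-10+\e})$ in all.

\smallskip
It follows that $I=24a(\xi^*)+O(s^{-13/4+\e})$. Since $d(n)\ge1$, we have
$|a(\xi^*)|\gg s^{-3}$ by (3.5), and hence
\[
|I|\gg s^{-3}.\tag{4.2}
\]

For the upper bound, put
\[
R^*=\max_{T^2\le x\le4T^2}|R(x)|.
\]
The function $R(t^2)$ is absolutely continuous on $[T,2T]$, with derivative
$2t\D^4(t^2)-4Ct^3$ almost everywhere. Thus (3.7) may be written as
\[
F^4(t)=2\pi^4t^{-3}\frac{\mathrm d}{\mathrm dt}R(t^2)+8\pi^4C-\rho(t).
\]
We substitute this in (4.1) and integrate the first term by parts. In view of (2.14),
this gives
\[
I\ll\Bigl(|\lambda^*|+\frac1T\Bigr)\frac{R^*}{T^3}+\frac1{T|\lambda^*|}+T^{-1/2+\e}
\ll s^{-7/2}T^{-3}R^*+s^{-100}.\tag{4.3}
\]
Comparison of (4.2) and (4.3) shows that
\[
R^*\gg T^3s^{1/2}=T^{3+1/500}.
\]
So there is an $X\in[T^2,4T^2]$ with $|R(X)|\gg X^{3/2+1/1000}$. As $s$ can be taken
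arbitrarily large, Theorem 2 follows.

\end{document}
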